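\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\st}{\mathrm{st}}
\numberwithin{equation}{section}

\begin{document}

\title[Legendrian torus knots in $S^1\times S^2$: a direct proof]
{A direct proof of the classification of Legendrian torus knots in $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from standard convex surface theory, of the theorem of Chen, Ding and Li that Legendrian torus knots in the tight $S^1\times S^2$ are determined by their classical invariants. The smooth classification of these knots follows as a consequence.
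\end{abstract}

\maketitle

\section{Introduction}

In a number of knot types, Legendrian knots are determined by their classical invariants. Eliashberg and Fraser \cite{EF} proved this for the unknot, and Etnyre and Honda \cite{EH} for torus knots in $S^3$. Torus knots in $J^1(S^1)$ were treated by Ding and Geiges \cite{DG1}, and those in universally tight lens spaces by Onaran \cite{On} and Zhang \cite{Zh}. For the tight $S^1\times S^2$ the result is due to Chen, Ding and Li \cite{CDL}; see \cite{HLX} for overtwisted structures. This note gives a simpler proof of their theorems.

Let $M=S^1\times S^2\subset\R/2\pi\Z\times\R^3$ have coordinates $(\theta,x_1,x_2,x_3)$. Its tight contact structure is
\[
\xi_{\st}=\ker\alpha,\qquad \alpha=x_3\,d\theta+x_1\,dx_2-x_2\,dx_1 .
\]
All knots are oriented. The rotation number $\rot$ is measured against a fixed nowhere zero section $v$ of $\xi_{\st}$. Changing $v$ shifts $\rot$ by a constant on each homology class, so the choice does not affect the theorems below.

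On the Heegaard torus $T_0=\{x_3=0\}$, let $m_0$ be the class of the counterclockwise circle $\{\theta=0\}$ and $l_0$ the class of $S^1\times\{(1,0,0)\}$. For coprime $p$ and $q$, a \emph{$(p,q)$-torus knot} is a knot isotopic to a simple closed curve of class $pm_0+ql_0$ on $T_0$. The case $q=1$ gives a single knot type, that of $S^1\times\{(0,0,1)\}$.

\begin{theorem}[\cite{CDL}]\label{core}
In $(M,\xi_{\st})$, the rotation number is a complete invariant of Legendrian isotopy for Legendrian knots of the oriented knot type of $S^1\times\{(0,0,1)\}$.
\end{theorem}

For $q\ge2$, all Heegaard tori containing a $(p,q)$-torus knot $K$ induce the same framing on it (Proposition~\ref{framing}). If $K$ is Legendrian, $\tw(K)$ denotes the number of right-handed twists of the contact framing relative to this one.

\begin{theorem}[\cite{CDL}]\label{main}
Let $q\ge2$. In $(M,\xi_{\st})$, a Legendrian $(p,q)$-torus knot and a Legendrian $(p',q)$-torus knot are Legendrian isotopic exactly when they have the same oriented knot type, the same $\tw$ and the same $\rot$.
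\end{theorem}

The proof in \cite{CDL} appears to be the only one in the literature; later work such as \cite{Mi,Zh} quotes its results. It combines three classifications: of Legendrian torus knots in $J^1(S^1)$ \cite{DG1}, of contactomorphisms of $M$ up to contact isotopy \cite{DG2}, and of smooth torus knots in $M$, the last by means of Seifert fibrations. None of the three is used here. The main point is that a torus knot with $\tw=0$ is an orbit of a circle action preserving the contact structure, and that this follows from the tightness of one cyclic cover. The argument needs no continued fractions or relative Euler classes, and no separate cases for the sign of $p$ or the number of dividing curves.

Several ideas are borrowed. The general plan (destabilize along an annulus, identify the maximal knots, compare their stabilizations) is that of Etnyre and Honda \cite{EH}. Zhang \cite{Zh} also bounds the twisting in a cover. Proposition~\ref{bulb} is the light bulb trick of \cite{DG2}. Proposition~\ref{lutz} is an equivariant form of an argument of Lutz \cite{Lu}. Proposition~\ref{diagram} belongs to the theory of circle-invariant structures of Giroux and Honda \cite{Gi2,Ho2}, and its proof is Honda's template argument (see also \cite{Gh}). The short proofs of these three propositions are included.

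Section~2 introduces the cover and treats the framing. Section~3 lists the quoted results and shows that knots of twisting zero are linear up to contactomorphism. Section~4 proves the two theorems, and then deduces the range of the invariants and the smooth classification.

\section{Framings of torus knots in $S^1\times S^2$}

Write $w=x_1+ix_2=|w|e^{i\psi}$. For coprime $p,q$ with $q\ge1$, the map
\[
\Pi:M\to M,\qquad \Pi(\theta,w,x_3)=(q\theta,e^{ip\theta}w,x_3),
\]
is the $q$-fold cyclic covering. Its deck group is generated by $(\theta,w,x_3)\mapsto(\theta+2\pi/q,e^{-2\pi ip/q}w,x_3)$. On $S^2$ the deck group acts as the group $G$ of rotations about the $x_3$-axis through multiples of $2\pi/q$. The curve $K_{p,q}=\Pi(S^1\times\{(1,0,0)\})$ lies on $T_0$ and has class $pm_0+ql_0$. So the $(p,q)$-torus knots are the knots $g(K_{p,q})$, with $g$ a diffeomorphism isotopic to the identity.

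\begin{proposition}\label{framing}
Let $K$ be a $(p,q)$-torus knot, $q\ge2$, on a Heegaard torus $T$, and give it the framing with $n$ right-handed twists relative to $T$. Let $K_1,K_2$ be two of its lifts to the $q$-fold cyclic cover $\widetilde M$, with meridians $\mu_i$ and lifted framing curves $\lambda_i$. Then the exterior of $K_1$ is a solid torus with core $K_2$, and
\begin{equation}\label{longitudes}
\lambda_2=\lambda_1+2n\mu_2\quad\text{in }H_1\big(\widetilde M\setminus(K_1\cup K_2)\big)\cong\Z^2 .
\end{equation}
In particular, the framing induced by $T$ depends only on $K$.
\end{proposition}

\begin{proof}
Since $H_1(M)=\Z$, the two solid tori bounded by $T$ share a meridian. Hence an orientation-preserving diffeomorphism identifies $(T,K)$ with some $(T_0,K_{p',q})$, and the cover with the corresponding $\Pi$. Each $K_i$ is then a circle $S^1\times\{\mathrm{point}\}$, and the framing given by $T$ lifts to the product framing. Thus $\mu_1=-\mu_2\ne0$ and $\lambda_i=[S^1]+n\mu_i$, which gives \eqref{longitudes}. This equation determines $n$ from the framed knot alone.
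\end{proof}

\section{Linear Legendrian knots and invariant contact structures}

\subsection{Convex surfaces and stabilizations}
Contact structures are positive, and $\simeq$ denotes Legendrian isotopy. A Legendrian isotopy of parametrized knots extends to a contact isotopy. The stabilizations $S_\pm$ commute, lower the contact framing by one, and change $\rot$ by $\pm1$. A contactomorphism that reverses the coorientation interchanges $S_+$ and $S_-$. We quote the following standard facts about tight contact $3$-manifolds.

\begin{itemize}
\item[(A)] (\cite{Gi1}, \cite[Theorems 3.1 and 3.4]{EH}) A closed surface containing a Legendrian knot $K$, with twisting $t\le0$ relative to the surface, can be made convex keeping $K$ fixed. The same holds for a surface with Legendrian boundary of nonpositive twisting. On a convex surface, $K$ meets the dividing set in $-2t$ points. Every singular foliation divided by the dividing set can be realized as the characteristic foliation, and the latter determines the contact structure near the surface.

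\item[(B)] (\cite[Remark 3.2 and Section 3.4]{EH}) The dividing set of a convex sphere is connected. On any other convex surface, no dividing curve bounds a disk. A convex torus can therefore be put in \emph{standard form}: it has an even number of singular circles parallel to the dividing curves, and is ruled by closed curves of any chosen other slope. An essential Legendrian curve of twisting $0$ on the torus can be made one of the singular circles.

\item[(C)] (\cite{El}, \cite[Section 4.3]{Ho1}) Suppose two tight structures on a solid torus agree near the boundary, which is in standard form with meridional ruling. If a ruling curve bounds convex disks with isotopic dividing sets in the two structures, then the structures are isotopic relative to the boundary. (Match the disks by (A), cut along them, and apply Eliashberg's uniqueness theorem for the ball.) In particular, a tight solid torus with two longitudinal dividing curves is contactomorphic to a standard neighborhood of any Legendrian knot.

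\item[(D)] (\cite[Lemmas 3.15 and 3.16]{EH}) Let $V$ be a solid torus with convex boundary, and $(m,l)$ a positive basis of $H_1(\partial V)$ with $m$ a meridian. Call $c/d$ the slope of $cm+dl$. The dividing slope $s$ of $\partial V$ is finite, and every rational number $\le s$ is the dividing slope of a boundary-parallel convex torus in the interior of $V$.

\item[(E)] (\cite[Proposition 3.11]{EH}) If an annulus has Legendrian boundary $K\cup K'$, with negative twisting along $K$ and zero twisting along $K'$, then $K$ has a bypass and is therefore a stabilization.

\item[(F)] (\cite{Be}) A Legendrian unknot in the standard $\R^3$ has $\tb\le-1$.

\item[(G)] (\cite{FT}, \cite[Theorem 1]{DG3}) Smoothly isotopic Legendrian knots become Legendrian isotopic after each has been suitably stabilized.
\end{itemize}

\subsection{Linear Legendrian knots}
The scaling $(w,x_3)\mapsto(cw,c^2x_3)$, $c>0$, multiplies $\alpha$ by $c^2$, and $\alpha$ vanishes on its orbits. So we may use $(w,x_3)\ne0$ as homogeneous coordinates on $S^2$. In these coordinates put
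\begin{gather*}
L_{p,q}(t)=(qt,\,e^{ipt},\,-p/q),\qquad t\in\R/2\pi\Z,\\
r(\theta,w,x_3)=(\theta,\,e^{i\theta}w,\,x_3-|w|^2),\qquad
b(\theta,w,x_3)=(\theta,\,\bar w,\,-x_3).
\end{gather*}
From $\alpha=x_3\,d\theta+|w|^2d\psi$ we see that $L_{p,q}$ is Legendrian, $r^*\alpha=\alpha$ and $b^*\alpha=-\alpha$. The map $b$ is a rotation of $S^2$, so it is smoothly isotopic to the identity. Moreover,
\[
r(L_{p,q})=L_{p+q,q},\qquad b(L_{p,q})=L_{-p,q}.
\]
The knot $L_{p,q}$ is a $(p,q)$-torus knot. It lies on a torus parallel to $T_0$ and transverse to $\xi_{\st}$, so its twisting relative to that torus is $0$.

Away from the poles, the southward vector field of $S^2$ lies in $\xi_{\st}$ and is nowhere tangent to $L_{p,q}$. It is radial at the north pole, so it turns once relative to $v$ along $m_0$. Rotating $v$ by a multiple of $\theta$, we arrange that it does not turn along $l_0$. With this choice of $v$, fixed from now on,
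\[
\rot(L_{p,q})=p .
\]

The open set $J=\{x_1>0\}$ is a copy of $J^1(S^1)$: setting $(x_1,x_2,x_3)=(1,z,-y)$ gives $\alpha=dz-y\,d\theta$. Its zero section is $C=L_{0,1}$, and it carries the contact dilations $\delta_s(\theta,y,z)=(\theta,sy,sz)$, $s>0$. \emph{Every $L_{p,q}$ is Legendrian isotopic to a knot in $J$.} Indeed, for $p\ne0$ it lies in one of the charts $x_3=\pm1$, where the contact flow $(\theta,x_1,x_2)\mapsto(\theta\mp sx_2,x_1+s,x_2)$ carries it into $J$.

\begin{proposition}\label{bulb}
$S_\pm(L_{k,1})\simeq L_{k\pm1,1}$ for every $k\in\Z$.
\end{proposition}

\begin{proof}
Using $r$ and $b$, it suffices to show $S_-(L_{-1,1})\simeq L_{-2,1}$. In the chart $x_3=1$, a closed immersed curve in the $w$-plane with $\oint(x_2\,dx_1-x_1\,dx_2)=2\pi$ lifts to a closed Legendrian curve, along which $\theta$ increases by this integral. The knot $L_{-1,1}$ projects to a clockwise circle, and $L_{-2,1}$ to a clockwise circle traversed twice. Negative stabilization adds to the first circle a small clockwise loop on its inside. Enlarge this loop until it merges with the outer one, rescaling to keep the integral equal to $2\pi$. At each stage, the two clockwise loops based at a double point increase $\theta$ by positive amounts with sum $2\pi$. Hence the lift stays embedded.
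\end{proof}

\subsection{Invariant contact structures}
Let $\beta$ be a $1$-form and $u$ a function on $S^2$. The \emph{invariant form} $\beta+u\,d\theta$ is a contact form precisely when
\begin{equation}\label{contact}
u\,d\beta+\beta\wedge du>0 .
\end{equation}
For fixed $u$, this condition is convex in $\beta$. When it holds, $u$ vanishes transversely, and each sphere $\{\theta\}\times S^2$ is convex with dividing set $\{u=0\}$.

\begin{proposition}\label{lutz}
Let $\beta_i+u_i\,d\theta$, $i=0,1$, be $G$-invariant contact forms such that each set $\{u_i=0\}$ is a single circle. Then their kernels are related by an isotopy of $M$ commuting with $S^1\times G$.
\end{proposition}

\begin{proof}
The two circles are $G$-equivariantly isotopic. This is clear if $G$ is trivial. Otherwise $du_i$ vanishes at the poles, so the circles miss them, and each disk $\{\pm u_i\ge0\}$ contains a pole by Brouwer's theorem. The circles then cover essential circles in the annulus $(S^2\setminus\{\text{poles}\})/G$, and we lift an isotopy between these.

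So we may assume that $u_0$ and $u_1$ have the same zero set and, after multiplying the second form by $u_0/u_1$, that $u_0=u_1$. The segment between the two forms now consists of contact forms. The isotopy given by Gray's theorem commutes with their common symmetries.
\end{proof}

Taking $G$ trivial and comparing with $\alpha$, we see that an invariant contact form is tight whenever $\{u=0\}$ is a single circle. This applies to
\begin{equation}\label{pullback}
\Pi^*\alpha=|w|^2d\psi+(qx_3+p|w|^2)\,d\theta ,
\end{equation}
so the cyclic covers of $(M,\xi_{\st})$ are tight.

Next consider tight structures on $V_0=\{x_3\ge0\}$ that are given near $T_0$ by
\[
\omega_n=\sin(n\psi)\,d\theta-\cos(n\psi)\,dx_3 .
\]
Convex meridian disks are taken to lie in a level of $\theta$ near $T_0$, with transverse contact vector field $\partial_\theta$ there. By (B), the dividing set of such a disk is a \emph{diagram}: a system of $n$ disjoint arcs pairing the $2n$ zeros of $\sin(n\psi)$, considered up to isotopy.

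Every diagram $\Gamma$ is the set $\{u=0\}$ for an invariant contact form extending $\omega_n$ \cite{Lu,Gi1}. To construct one, choose $u$, and then choose $\beta$ near $\Gamma$ so that \eqref{contact} holds. On each remaining region, extend $\beta/u$ to a primitive of an area form; this is possible because its boundary integral is positive. Write $\xi_\Gamma$ for the resulting contact structure. The same notions apply to $\{x_3\le0\}$.

\begin{proposition}\label{diagram}
Let $\xi$ be a tight structure on $V_0$, given by $\omega_n$ near $T_0$. Then all its convex meridian disks have the same diagram.
\end{proposition}

\begin{proof}
Suppose disks $D,D'$ have diagrams $\Gamma\ne\Gamma'$, so that $n\ge2$. We claim that there is a diagram $\Delta$ in the southern hemisphere with $\Gamma\cup\Delta$ connected and $\Gamma'\cup\Delta$ disconnected.

Capping off two adjacent endpoints that a diagram does not pair produces a diagram with one arc fewer. By repeating this, any diagram can be completed to a single circle. Now take adjacent endpoints $x,y$ paired by $\Gamma'$. If $\Gamma$ does not pair them, cap them off and then complete $\Gamma$ to a single circle; this gives $\Delta$. If $\Gamma$ does pair them, cap off $y$ and its other neighbor. This absorbs the common arc and leaves two distinct diagrams with $n-1$ arcs, so the claim follows by induction.

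The structure $\xi_\Gamma\cup\xi_\Delta$ on $M$ is tight, since $\Gamma\cup\Delta$ is connected. By (C) it is isotopic to $\xi\cup\xi_\Delta$. But in the latter, $D'$ extends to a convex sphere with dividing set $\Gamma'\cup\Delta$. This contradicts (B).
\end{proof}

\begin{proposition}\label{linear}
Let $q\ge1$, and let $g$ be a diffeomorphism of $M$ isotopic to the identity. Suppose $K=g(K_{p,q})$ is Legendrian, with twisting $0$ relative to $g(T_0)$. Then $K=f(L_{p,q})$ or $K=f(L_{-p,q})$ for a coorientation-preserving contactomorphism $f$ that is smoothly isotopic to the identity.
\end{proposition}

\begin{proof}
Put $g(T_0)$ in standard form, with meridional ruling and with $K$ one of its $2k$ singular circles. Let $\eta=g^*\xi_{\st}$. The form $\omega_{kq}$ is invariant under $S^1\times G$, and descends under $\Pi$ to a form inducing just such a foliation on $T_0$. By (A), we may therefore isotope $g$, keeping $g(K_{p,q})=K$, so that $\Pi^*\eta=\ker\omega_{kq}$ near $T_0$.

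Choose a convex meridian disk of $(V_0,\eta)$, and let $\Gamma$ be the diagram of one of its lifts. The diagrams of the other lifts are the images of $\Gamma$ under $G$. Since $\Pi^*\eta$ is tight, Proposition~\ref{diagram} shows that \emph{$\Gamma$ is $G$-invariant}. Draw its arcs symmetrically, and in the construction of $\xi_\Gamma$ average first $u$ and then $\beta$ over $G$. Then $\xi_\Gamma$ descends under $\Pi$ to a contact structure on $V_0$. This structure is tight, because $\xi_\Gamma$ is contained in a tight $\xi_\Gamma\cup\xi_\Delta$. By (C) it is isotopic to $\eta|_{V_0}$ relative to $T_0$.

Do the same on $\{x_3\le0\}$, and absorb both isotopies into $g$. Now $\Pi^*\eta$ is defined by a $G$-invariant form $\beta+u\,d\theta$, and $\{u=0\}$ is a single circle by (B). Proposition~\ref{lutz} gives an $S^1\times G$-equivariant isotopy carrying $\Pi^*\eta$ to $\Pi^*\xi_{\st}$. It descends to an isotopy carrying $\eta$ to $\xi_{\st}$, and $K_{p,q}$ to a Legendrian curve of the form $\Pi(S^1\times\{\mathrm{point}\})$. By \eqref{pullback}, such a curve is $L_{p,q}$ up to a rotation about the $x_3$-axis, and these rotations preserve $\alpha$.

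Thus $K=f(L_{p,q})$ for a contactomorphism $f$ smoothly isotopic to the identity. If $f$ reverses the coorientation, use $K=fb(L_{-p,q})$ instead.
\end{proof}

\section{Legendrian torus knots in $S^1\times S^2$}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $K$ be a Legendrian knot of the given type. As $p$ varies, the curves $K_{p,1}$ framed by $T_0$ realize every framing of this knot type. So Proposition~\ref{linear} applies for a suitable $p$, and $K$ is the image of some $L_{k,1}$ under a contactomorphism. Proposition~\ref{bulb} then gives $S_+S_-(K)\simeq K$.

Let $K'$ be another such knot, with $\rot(K')=\rot(K)$. By (G), $S_+^iS_-^j(K)\simeq S_+^{i'}S_-^{j'}(K')$ for some exponents, and $i-j=i'-j'$. Applying $S_+^jS_-^i$ to both sides yields
\[
K\simeq(S_+S_-)^{i+j}(K)\simeq(S_+S_-)^{i'+j}(K')\simeq K' .
\]
The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
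Legendrian isotopies preserve the knot type, $\tw$ and $\rot$. For the converse, let $K$ be a Legendrian $(p,q)$-torus knot, and put
\[
R=\{c\in\Z: c\equiv\pm p \bmod 2q\}.
\]

\textbf{Step 1}. \emph{$\tw(K)\le0$.}

Apply Proposition~\ref{framing} to the contact framing. In the tight manifold $\widetilde M$, the exterior of a standard neighborhood of $K_1$ is a solid torus with core $K_2$ and two dividing curves of class $\lambda_1$. By (C), it is contactomorphic to a standard neighborhood of the unknot with $\tb=-1$ in $\R^3$. By \eqref{longitudes}, $K_2$ becomes an unknot with $\tb=-1+2\,\tw(K)$. Now apply (F).

\textbf{Step 2}. \emph{If $\tw(K)<0$, then $K$ is a stabilization.}

By (A), $K$ lies on a convex Heegaard torus $T$. The two solid tori bounded by $T$ induce opposite orientations on it. By (D), one of them therefore contains a convex torus $T'$, parallel to and disjoint from $T$, whose dividing curves are parallel to $K$. Put $T'$ in standard form, and join $K$ to a singular circle of $T'$ by an annulus running between $T$ and $T'$. Now apply (E).

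\textbf{Step 3}. \emph{If $\tw(K)=0$, then $K\simeq L_{c,q}$ for some $c\in R$.}

Write $K=f(L)$ with $L=L_{\pm p,q}$ as in Proposition~\ref{linear}, and let $k=\rot(f(C))$. We first note that $k$ is even. The section $v$ and the coorientation trivialize $TM$, so a framed knot has an isotopy invariant in $\pi_1(SO(3))=\Z_2$. For a Legendrian knot with its contact framing, this invariant is $\rot$ modulo $2$. The knots $C$ and $f(C)$ are isotopic as framed knots, so $k\equiv\rot(C)=0\bmod 2$.

It thus suffices to prove $f(L)\simeq r^k(L)=L_{\pm p+kq,q}$, that is, $h(L)\simeq L$ for $h=r^{-k}f$. Theorem~\ref{core} gives $f(C)\simeq L_{k,1}=r^k(C)$. After a contact isotopy, we may therefore assume that $h$ fixes $C$ pointwise.

Choose $L'\simeq L$ in $J$. For small $s>0$, the map $h_s=\delta_s^{-1}h\delta_s$ is defined near $L'$, and $h(L)\simeq h_s(L')$. The family $h_s$ extends smoothly to $s=0$, with $h_0$ the fiberwise linearization of $h$ along $C$. Since $h_0$ preserves $dz-y\,d\theta$ up to a positive factor, it has the form
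\[
h_0(\theta,y,z)=\big(\theta,\ \sigma(\theta)y+\sigma'(\theta)z,\ \sigma(\theta)z\big),\qquad\sigma>0 .
\]
All maps of this form are contactomorphisms. Deforming $\sigma$ to $1$ gives $h(L)\simeq h_0(L')\simeq L'\simeq L$.

Steps 1--3 together show that every Legendrian $(p,q)$-torus knot is Legendrian isotopic to
\begin{equation}\label{normal}
S_+^iS_-^j(L_{c,q})\quad\text{for some } i,j\ge0 \text{ and } c\equiv\pm p\bmod 2q .
\end{equation}
This knot has $\tw=-i-j$ and $\rot=c+i-j$.

\textbf{Step 4}. \emph{If $c<c'$ are consecutive elements of $R$ and $a=(c'-c)/2$, then $S_+^a(L_{c,q})\simeq S_-^a(L_{c',q})$.}

The set $R$ is symmetric about every multiple of $q$, and has exactly one element between consecutive multiples. So $c=kq-a$ and $c'=kq+a$ for some $k$, with $0<a<q$ and $a$ prime to $q$. Applying $r^{-k}$, we are reduced to proving $S_+^a(L_{-a,q})\simeq S_-^a(L_{a,q})$.

Consider the Legendrian knot $P$ in $J$ given by
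\[
(\theta,y,z)=\big(qt,\ \tfrac aq\cos at,\ \sin at\big),\qquad t\in\R/2\pi\Z .
\]
It is a $(\pm a,q)$-torus knot on the Heegaard torus $\{(qy/a)^2+z^2=1\}$. This torus is transverse to the contact vector field $y\partial_y+z\partial_z$, with dividing set $\{z=0\}$. Since $P$ meets this set $2a$ times, $\tw(P)=-a$. The dilations deform $P$ through Legendrian immersions to a $q$-fold cover of $C$, so $\rot(P)=0$.

By \eqref{normal}, $P$ is an $a$-fold stabilization of some $L_{e,q}$ with $e\equiv\pm a\bmod 2q$ and $|e|\le a$. As $a<q$, we get $e=\pm a$. Hence $P\simeq S_+^a(L_{-a,q})$ or $P\simeq S_-^a(L_{a,q})$. The contactomorphism $b$ interchanges these two Legendrian isotopy classes. But $b$ acts on $J$ by $(y,z)\mapsto(-y,-z)$, so $b(P)$ is a translate of $P$ in the $\theta$-direction, and $b(P)\simeq P$. The two classes therefore coincide.

\textbf{Step 5}. \emph{Conclusion.}

Fix the values $\tw=-n$ and $\rot=\rho$ of some Legendrian $(p,q)$-torus knot. By \eqref{normal}, every such knot with these invariants is Legendrian isotopic to one of
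\[
N_c=S_+^{(n+\rho-c)/2}S_-^{(n-\rho+c)/2}(L_{c,q}),\qquad c\in R\cap[\rho-n,\rho+n].
\]
The exponents are integers for all these $c$, because the elements of $R$ have the same parity. For consecutive $c<c'$ in this range, apply $S_+^{(n+\rho-c')/2}S_-^{(n-\rho+c)/2}$ to both sides of Step~4. The result is $N_c\simeq N_{c'}$. So all the $N_c$ are Legendrian isotopic, and the theorem follows.
\end{proof}

\begin{example}
For $(p,q)=(1,3)$ we have $R=\{\pm1,\pm5,\pm7,\pm11,\dots\}$. Step~4 gives $S_+(L_{-1,3})\simeq S_-(L_{1,3})$ and $S_+^2(L_{1,3})\simeq S_-^2(L_{5,3})$, and this pattern repeats with period $6$.
\end{example}

The other results of \cite{CDL} on torus knots in $M$ can now be read off.

\begin{proposition}\label{range}
Let $q\ge2$. Among Legendrian $(p,q)$-torus knots, the largest value of $\tw$ is $0$. The rotation numbers occurring with $\tw=0$ are exactly the integers congruent to $\pm p$ modulo $2q$, and every knot with $\tw<0$ is a stabilization.
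\end{proposition}

\begin{proof}
By Step~4, every $L_{c,q}$ with $c\in R$ is a $(p,q)$-torus knot. It has $\tw=0$ and $\rot=c$. The rest is Steps 1--3.
\end{proof}

\begin{proposition}
Let $q\ge2$. The knots $K_{p,q}$ and $K_{p',q}$ are smoothly isotopic exactly when $p'\equiv\pm p\bmod 2q$.
\end{proposition}

\begin{proof}
The congruence is sufficient by Step~4. Conversely, if the knots are isotopic, then $L_{p',q}$ is a Legendrian $(p,q)$-torus knot with $\tw=0$ and $\rot=p'$, and Proposition~\ref{range} applies.
\end{proof}

\end{document}
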